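\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\prism}{\mathbf{\Delta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
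\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{Absolute Prismatic Kunz's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Noetherian ring with $p$ in its Jacobson radical is regular exactly when the Frobenius of its prismatization is flat. The criterion involves no base prism, no presentation and no completeness assumption. Flatness can be weakened to the vanishing of one Tor group of one iterate of the Frobenius, or to surjectivity for the flat topology. The proof rests on a non-vanishing theorem that holds for every animated ring. As applications we obtain a Radu--Andr\'e theorem in mixed characteristic and a sharp form of the prismatic Kunz theorem of Ishizuka and Nakazato.
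\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$. Rings are commutative, tensor products are derived, and $\Tor_i^S(M,N)$ means $\pi_i(M\otimes_SN)$. By a \emph{point} of an animated ring $R$ we mean a map $x\colon R\to k$ to a perfect field of characteristic $p$.

Can regularity in mixed characteristic be read off from a Frobenius map that depends on nothing but the ring? The model for this question is the following classical result.

\begin{theorem}[Kunz \cite{Kunz}, Rodicio \cite{Rod}]
A Noetherian $\Fp$-algebra is regular if and only if its Frobenius is flat, if and only if its Frobenius has finite flat dimension.
\end{theorem}

Ishizuka and Nakazato found an analogue for a complete Noetherian local ring $R$ whose residue field $\kappa$ has characteristic $p$. Choose a surjection $A=C(\kappa)[[T_1,\dots,T_m]]\to R$, where $C(\kappa)$ is a Cohen ring and the $T_i$ map to minimal generators of the maximal ideal. Choose a $\delta$-structure on $C(\kappa)$ and put $\delta(T_i)=0$. The kernel contains an element $d\in p+(T_1,\dots,T_m)$, and $(A,(d))$ is a prism. Finally, choose minimal generators $f_1,\dots,f_r$ of $\ker(A/d\to R)$ and form the derived quotient $R^{an}(\underline f)=(A/d)/^L(f_1,\dots,f_r)$. (Warning~\ref{warn} explains why we take them minimal.)

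\begin{theorem}[Ishizuka--Nakazato \cite{IN}]\label{thmIN}
The ring $R$ is regular if and only if the Frobenius lift of the prismatic complex $\prism_{R^{an}(\underline f)/A}$ is faithfully flat.
\end{theorem}

This Frobenius depends on the choices, and an example of Bhatt in \cite[\S 5]{IN} shows that the criterion fails when $A$ is too large. A canonical substitute is the \emph{prismatization} $R^{\prism}$ of Drinfeld \cite{Dri} and Bhatt--Lurie \cite{BL}. It is a derived stack, functorial in $R$, with a Frobenius lift $F_R\colon R^{\prism}\to R^{\prism}$. We prove that $F_R$ detects regularity, and that much less than flatness is enough.

\subsection{Non-vanishing on Frobenius fibers}

A point $x\colon R\to k$ gives a $k$-point of $R^{\prism}$. Let $\Phi^e_x$ be the derived fiber of the iterate $F_R^e$ over it. The homotopy sheaves $\pi_i\cO_{\Phi^e_x}$ take the place of the groups $\Tor_i^R(k,F^e_*R)$ of characteristic $p$. Our first theorem has no finiteness hypothesis.

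\begin{theorem}[Theorem~\ref{nonvanishing}]\label{mainA}
Let $R$ be an animated ring, $x\colon R\to k$ a point and $n\ge1$. If $\pi_{n+1}L_{k/R}\neq0$, then $\pi_{jn}\cO_{\Phi^e_x}\neq0$ for all $j,e\ge1$.
\end{theorem}

Thus if some $F_R^e$ has finite Tor-dimension, the Andr\'e--Quillen homology of every residue field of characteristic $p$ vanishes in all degrees $\ge2$.

\subsection{Absolute prismatic Kunz's theorem}

At a singular point of a Noetherian ring we have $\pi_2L_{k/R}\ne0$, so Theorem~\ref{mainA} gives non-vanishing in every degree. This leads to the main result.

\begin{theorem}[Corollary~\ref{absolute}]\label{mainB}
For a Noetherian ring $R$ with $p\in\Jac(R)$, the following are equivalent.
\begin{enumerate}
\item $R$ is regular.
\item $F_R\colon R^{\prism}\to R^{\prism}$ is faithfully flat.
\item $F_R^e$ has finite Tor-dimension for some $e\ge1$.
\item For each maximal ideal $\fm$ there are $e,i\ge1$ with $\pi_i\cO_{\Phi^e_x}=0$, where $x$ is the point $R\to(R/\fm)_{\mathrm{perf}}$.
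\item Every point of $R^{\prism}$ with values in a discrete ring $B$ lifts along $F_R$ after a faithfully flat extension of $B$.
\item The Frobenius lift of the ring $\prism_R^{\square}$ of Construction~\ref{framed} is $(p,u)$-completely faithfully flat for one, equivalently every, framing of $R$.
\end{enumerate}
If $R$ is a Noetherian animated ring with $p\in\Jac(\pi_0R)$, each of \textup{(2)}, \textup{(3)} and \textup{(6)} holds if and only if $R$ is discrete and regular.
\end{theorem}

Condition (5) involves only the classical stack, and condition (6) involves no stack. Since the statement is Zariski local, a locally Noetherian $p$-adic formal scheme $X$ is regular if and only if the Frobenius of $X^{\prism}$ is flat.

\subsection{Applications}

By Radu \cite{Radu} and Andr\'e \cite{And93}, a map of Noetherian $\Fp$-algebras is regular if and only if its relative Frobenius is flat. For any map $A\to R$ there is a relative Frobenius $F^e_{R/A}\colon R^{\prism}\to R^{\prism}\times_{A^{\prism},F_A^e}A^{\prism}$.

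\begin{theorem}[Section~\ref{secApp}]\label{mainC}
For a map $A\to R$ of Noetherian rings with $p\in\Jac(R)$, the following are equivalent.
\begin{enumerate}
\item $A\to R$ is flat and its fibers over $\Spec(A/pA)$ are geometrically regular.
\item $F_{R/A}$ is faithfully flat.
\item $F^e_{R/A}$ has finite Tor-dimension for some $e\ge1$.
\item For each point $x$ of $R$ there are $e,i\ge1$ such that $\pi_i\cO=0$ on the fiber of $F^e_{R/A}$ passing through $x$.
\end{enumerate}
\end{theorem}

Note that (3) and (4) do not assume that $R$ has finite flat dimension over $A$. The second application strengthens Theorem~\ref{thmIN} in its own setting.

\begin{theorem}[Section~\ref{secApp}]\label{mainD}
Let $A=C(\kappa)[[T_1,\dots,T_m]]$ have a $\delta$-structure as above and let $d\in p+(T_1,\dots,T_m)$. Let $J$ be a proper ideal containing $d$, let $R=A/J$, and let $\underline f$ minimally generate $J/(d)$. Let $D$ be one of
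\[
\prism_{R/A},\qquad \pi_0\prism_{R/A},\qquad \prism_{R^{an}(\underline f)/A},\qquad \pi_0\prism_{R^{an}(\underline f)/A},
\]
or the classical prismatic envelope, that is, the initial prism over $(A,(d))$ in which $J$ maps into $(d)$. The following are equivalent.
\begin{enumerate}
\item $J=(d)$.
\item The Frobenius lift $\varphi$ of $D$ is faithfully flat.
\item There are $e,i\ge1$ with $\Tor_i^D(k,\varphi^e_*D)=0$ for all points $D\to k$ above $\fm_A$.
\item The ring map $\pi_0(\varphi)$ is pure.
\item $\pi_0D$ is Noetherian.
\end{enumerate}
If $m$ is the embedding dimension of $R$, they hold if and only if $R$ is regular.
\end{theorem}

So the derived enhancement in Theorem~\ref{thmIN} can be dropped, and the failure in Bhatt's example occurs for every presentation of this form with too many variables.

\subsection{Earlier work}

The closest result is \cite{IN}, whose proof uses the characterization of regularity by flat perfectoid covers due to Bhatt--Iyengar--Ma \cite{BIM}. We use neither that theorem nor Kunz's. Other criteria in mixed characteristic are phrased through $F$-smoothness (Bhatt--Mathew \cite{BM}), the Frobenius--Witt cotangent complex (Mao \cite{Mao}, see also Ishizuka--Shimada \cite{IS}) and perfectoid towers (Hayashi \cite{Hay}). For the ordinary Frobenius of a non-Noetherian local $\Fp$-algebra, Alvite--Barral--Majadas \cite{ABM} deduce from finite flat dimension a vanishing condition in Andr\'e--Quillen degree $2$.

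For a regular ring that is covered by a regular prism, as in \cite[\S 9]{BL}, \cite{GL} and \cite{Guo}, the implication $(1)\Rightarrow(2)$ of Theorem~\ref{mainB} is essentially known. The main novelty is in the converse implications. Three of our tools are borrowed: the map from an arithmetic jet space to a prismatization \cite[\S 6]{Bha}, the universal property of the derived Rees algebra \cite[\S 6]{Hek}, and the use of the Hopf algebra $\Tor^S_*(k,k)$ \cite{GuLe}. For non-Noetherian rings we obtain only the necessary condition of Theorem~\ref{mainA}, and we do not characterize the flatness of $F_R$.

\subsection*{Outline}
Section~\ref{secFramed} covers $R^{\prism}$ by the jet space of a Rees algebra. Section~\ref{secJets} contains the main computation: one $p$-torsion class in a cotangent complex produces infinitely many independent Tor classes for the Frobenius of the jet algebra, one for each large Witt coordinate. Section~\ref{secNon} finds such a torsion class and proves Theorem~\ref{mainA}. The other theorems are proved in Section~\ref{secKunz}. Appendix~\ref{app} records two standard facts on animated rings.

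\section{Framed Prismatizations}\label{secFramed}

This section recalls the prismatization and constructs explicit charts for its Frobenius. A \emph{prestack} is a functor from $p$-nilpotent animated rings to anima. We write $W$ for the ring scheme of Witt vectors and $(w_0,w_1,\dots)$ for the Witt coordinates of $w$. Call $d\in W(B)$ \emph{primitive} if $d_0$ is nilpotent and $d_1$ is a unit in $\pi_0B$. Modulo $p$, the Witt vector Frobenius $F$ raises each coordinate to the $p$-th power. Hence $d$ is primitive if and only if $Fd$ is.

\begin{definition}[{\cite[\S 3 and \S 8]{BL}}]
A \emph{Cartier--Witt divisor} on $B$ is a map $I\to W(B)$ from an invertible module which, Zariski locally on $B$, is multiplication by a primitive element. For an animated ring $R$, let $R^{\prism}(B)$ be the anima of pairs $(I,\eta)$, where $I$ is a Cartier--Witt divisor and $\eta\colon R\to W(B)/^LI$ is a map of animated rings. Base change along $F\colon W(B)\to W(B)$ defines $F_R\colon R^{\prism}\to R^{\prism}$. A point $x\colon R\to k$ defines $x^{\prism}=((p),x)\in R^{\prism}(k)$, and
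\[
\Phi_x^e:=R^{\prism}\times_{F_R^e,\,R^{\prism},\,x^{\prism}}\Spec k.
\]
\end{definition}

We use the following basic properties. The prestack $R^{\prism}$ is a Zariski sheaf, and $R\mapsto R^{\prism}$ takes colimits to limits over $\Z^{\prism}$. On an $\Fp$-algebra $B$, the map $F_R$ is induced by the Frobenius of $B$. For a perfect field $k$ we have $k^{\prism}=\Spf W(k)$, and $F_k$ is an automorphism.

\begin{definition}\label{charts}
A \emph{cover} is an affine faithfully flat map of prestacks. A \emph{chart} for $f\colon\cX\to\cY$ is a cover $\cU\to\cX$ such that $\cU\to\cY$ is affine. We call $f$ \emph{flat}, \emph{faithfully flat} or \emph{of finite Tor-dimension} if every base change of $\cU\to\cY$ to an affine derived scheme has this property. If $\cY=\Spec k$ and $\cU=\Spec Q$, we write $\pi_i\cO_{\cX}=0$ to mean $\pi_iQ=0$.
\end{definition}

The fiber product of two charts covers both, so these notions do not depend on the chart. Flat maps are stable under base change and composition. Flatness of an affine map can be tested after base change to discrete local $\Fp$-algebras.

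\begin{construction}[Rees algebras and jet algebras]\label{rees}
Let $P\to R$ be surjective on $\pi_0$. The \emph{extended Rees algebra} is the animated $P[u]$-algebra $E$ with
\begin{equation}\label{eqRees}
\Map_{P[u]}(E,B)=\Map_P(R,B/^Lu)
\end{equation}
for all animated $P[u]$-algebras $B$. For $R=P/^L(h_1,\dots,h_c)$ it is
\[
E=P[u,Y_1,\dots,Y_c]/^L(h_1-uY_1,\dots,h_c-uY_c).
\]
It exists in general by Lemma~\ref{generation}, because the right side of \eqref{eqRees} takes colimits in $R$ to limits.

For any animated ring $E$, the \emph{jet algebra} $\cJ E$ is defined by $\Map(\cJ E,B)=\Map(E,W(B))$. If $E$ is polynomial, then $\cJ E$ is polynomial on the Witt coordinates of the variables; the general case follows by taking colimits. The map $F$ induces a Frobenius lift $\varphi$ on $\cJ E$. (This is the free animated $\delta$-ring on $E$.)
\end{construction}

\begin{construction}\label{framed}
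A \emph{framing} of $R$ is a map $P=\Z[T_\lambda]_{\lambda\in\Lambda}\to R$ that is surjective on $\pi_0$. Let $E$ be its extended Rees algebra. Let $\cU(B)$ classify a pair $(I,\eta)\in R^{\prism}(B)$ together with a generator of $I$ and lifts $t_\lambda\in W(B)$ of the elements $\eta(T_\lambda)$. By \eqref{eqRees},
\[
\cU(B)=\{\psi\colon E\to W(B)\mid \psi(u)\text{ is primitive}\}.
\]
Thus $\cU=\Spf\prism_R^{\square}$, where $\prism_R^{\square}$ is the derived $(p,u)$-completion of $\cJ E[1/u_1]$ and we write $u$ for $u_0$. The Frobenius $F_{\cU}$ is the base change of $\Spec\varphi$ along $\cU\to\Spec\cJ E$. In particular it is affine.
\end{construction}

\begin{lemma}\label{chartlemma}
Let $e\ge1$.
\begin{enumerate}
\item The maps $\cU\to R^{\prism}$ and $\cU\to R^{\prism}\times_{F^e_R,R^{\prism}}\cU$ are covers. The second has components the projection and $F_{\cU}^e$.
\item $\cU$ is a chart for $F^e_R$, and $F_R^e$ is flat if and only if $F^e_{\cU}$ is flat.
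\item If $\psi\in\cU(k)$ lifts $x^{\prism}$, then $\Spec(k\otimes_{\cJ E}\varphi^e_*\cJ E)$ is a cover of $\Phi^e_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $B$-point of $R^{\prism}$ lifts Zariski locally to $\cU$, say with primitive element $d$ and lifts $t$. The other lifts are $(\alpha d,t+d\beta)$ with $(\alpha,\beta)\in G:=W^\times\times W^\Lambda$. So after base change to $B$ the two maps in (1) become $G_B\to\Spec B$ and $F^e\colon G_B\to G_B$. Both are affine and faithfully flat; for the second, note that $F$ modulo $p$ is the Frobenius of a localized polynomial ring over $\Fp$. This proves (1).

The composite of $\cU\to R^{\prism}$ with $F_R^e$ equals $F^e_{\cU}$ followed by the cover $\cU\to R^{\prism}$. So $\cU$ is a chart, and flatness of $F^e_{\cU}$ implies that of $F_R^e$. Conversely, by (1) the map $F^e_{\cU}$ is a cover followed by a base change of $F^e_R$. This proves (2). Taking fibers over $\psi$ gives (3).
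\end{proof}

\begin{construction}[Relative charts]\label{relchart}
Let $A[T_\lambda]_{\lambda\in\Lambda}\to R$ be surjective on $\pi_0$, and let $\cV\to R^{\prism}$ classify lifts to $W$ of the elements $\eta(T_\lambda)$. As above this is a cover, and
\[
\cV=R^{\prism}\times_{A[T_\lambda]^{\prism}}(A^{\prism}\times W^\Lambda).
\]
For any $P$ and $f\in\pi_0P$, the map $(P/^Lf)^{\prism}\to P^{\prism}$ is affine: locally it is the scheme of solutions $y\in W$ of $dy=\tilde f$, where $\tilde f$ lifts $\eta(f)$. By Lemma~\ref{generation}, $\cV$ is therefore affine over $A^{\prism}$. Write $(-)^{(e)}$ for base change along $F_A^e$. The relative Frobenius $\cV\to\cV^{(e)}$ is affine and $\cV^{(e)}\to(R^{\prism})^{(e)}$ is a cover. Hence $\cV$ is a chart for $F^e_{R/A}$, and $F^e_{R/A}$ is flat as soon as $\cV\to\cV^{(e)}$ is flat.
\end{construction}

The maps $F_R$, $F_{\cU}$ and $F_{R/A}$ are equivalences on points with values in perfect fields. For them, flatness and faithful flatness are therefore the same.

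\begin{lemma}\label{permanence}
Let $R$ be a discrete ring.
\begin{enumerate}
\item $F_R$ is flat if and only if $F_{R_\fp}$ is flat for every prime $\fp$ containing $p$.
\item If $R$ is a filtered colimit of rings $R_i$ with $F_{R_i}$ flat, then $F_R$ is flat.
\end{enumerate}
The same holds for $F_{R/A}$ and algebras over a fixed ring $A$.
\end{lemma}

\begin{proof}
(1) A pair $(I,\eta)\in R^{\prism}(B)$ induces a map $R\to(\pi_0B)_{\mathrm{red}}$. An element of $R$ becomes a unit in $W(B)/^LI$ if and only if it becomes a unit in $(\pi_0B)_{\mathrm{red}}$, and applying $F_R$ does not change this condition. So $F_{R_\fp}$ is the base change of $F_R$ to the subfunctor $R_\fp^{\prism}$. If $B$ is local, every $B$-point lies in one of these subfunctors.

(2) Frame each ring by the set of all its elements. Then $\cU=\lim\cU_i$ and $R^{\prism}=\lim R_i^{\prism}$. The base change to $\Spec B$ of the chart for $F_R$ is thus the spectrum of a filtered colimit of flat $B$-algebras.

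Both arguments apply to $F_{R/A}$, with $\cV$ in place of $\cU$.
\end{proof}

\section{The Frobenius of Jet Algebras}\label{secJets}

We treat smooth points first, and then points at which the cotangent complex has $p$-torsion.

\begin{proposition}\label{smoothjets}
Let $B$ be a discrete $\Fp$-algebra and $H_1,\dots,H_c\in W(B)[X_1,\dots,X_m]$, with images $\bar H_j\in B[X_1,\dots,X_m]$. Let $Z$ be the derived fiber over $0$ of $H\colon W_B^m\to W_B^c$. Let $Z^\circ\subset Z$ be the open locus where $(\partial\bar H_j/\partial X_i)$, evaluated at the zeroth Witt coordinates, has rank $c$. Then $Z^\circ$ is a classical flat $B$-scheme whose relative Frobenius is flat.
\end{proposition}

\begin{proof}
The coordinate $H(X)_s$ depends only on the coordinates of $X$ of index at most $s$, and $H(X)_0=\bar H(X_0)$. For $s\ge1$ we have $(V^sW)^2\subset V^{s+1}W$ in characteristic $p$, so Taylor's formula gives
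\[
H(X+V^s[\xi])_s=H(X)_s+\sum_i\frac{\partial\bar H}{\partial X_i}(X_0)^{p^s}\xi_i .
\]
On Witt vectors of length $l$, the Jacobian matrix of $H$ is therefore block triangular, and its diagonal blocks have rank $c$ on the locus in question. So the length $l$ analogue $Z_l^\circ$ of $Z^\circ$ is classical and smooth over $B$, and its relative Frobenius is flat. Now $Z^\circ=\lim_lZ_l^\circ$ with affine transition maps.
\end{proof}

Let $k$ be a perfect field of characteristic $p$. Let $S$ be an animated $k$-algebra with an augmentation $S\to k$, and let $\fn$ be the fiber of the augmentation. We have $S$-algebra maps $F_*S\to F^e_*S\to F^e_*k\cong k$. For $n\ge1$, a map of augmented $k$-algebras $\mu\colon S\to k\oplus k[n-1]$ to the trivial square-zero extension induces a map $\fn\otimes_Sk\to k[n-1]$. We obtain a functional
\[
\langle\mu,-\rangle\colon\Tor_n^S(k,F_*S)\to\Tor_n^S(k,k)\xrightarrow{\ \partial\ }\pi_{n-1}(\fn\otimes_Sk)\to k.
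\]

\begin{definition}
A \emph{dual system of degree $n$} on $S$ consists of classes $g_s\in\Tor_n^S(k,F_*S)$ and maps $\mu_s\colon S\to k\oplus k[n-1]$, for all sufficiently large integers $s$, such that $\langle\mu_t,g_s\rangle$ is nonzero if and only if $s=t$.
\end{definition}

\begin{proposition}\label{dualsystem}
Suppose that $S$ has a dual system of degree $n$.
\begin{enumerate}
\item $\Tor_{jn}^S(k,F_*^eS)$ is infinite dimensional over $k$ for all $j,e\ge1$.
\item Let $n=1$, and view $k[\epsilon]=k\oplus k\epsilon$ as an $S$-algebra through some $\mu_s$. Then $\epsilon$ maps to zero in $\pi_0(k[\epsilon]\otimes_SF_*S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Rescale so that $\langle\mu_t,g_s\rangle=\delta_{st}$.

(1) The algebra $H=\Tor_*^S(k,k)$ is a graded-commutative bialgebra. Its comultiplication comes from
\[
k\otimes_Sk\to k\otimes_Sk\otimes_Sk=(k\otimes_Sk)\otimes_k(k\otimes_Sk).
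\]
For $S'=k\oplus k[n-1]$ and $i\ge1$ we have $\Tor_i^{S'}(k,k)=\pi_{i-1}(k[n-1]\otimes_{S'}k)$. This is $0$ for $i<n$ and $k$ for $i=n$. Hence $\mu_t$, followed by the quotient by all degrees $>n$, gives a map of graded algebras $\xi_t\colon H\to k[\epsilon_t]/(\epsilon_t^2)$ with $\deg\epsilon_t=n$. If $\bar g_s\in H_n$ is the image of $g_s$, then $\xi_t(\bar g_s)=\delta_{st}\epsilon_t$.

For a finite set $\Sigma$ of indices, the iterated comultiplication followed by $\bigotimes\xi_t$ is an algebra map
\[
\xi_\Sigma\colon H\to\bigotimes_{t\in\Sigma}k[\epsilon_t]/(\epsilon_t^2).
\]
The degree $n$ part of the target has the $\epsilon_t$ as a basis, and the counit identity shows that $\xi_\Sigma(\bar g_s)=\epsilon_s$ for $s\in\Sigma$. So the products $\bar g_{s_1}\cdots\bar g_{s_j}$ with $s_1<\dots<s_j$ are linearly independent. They lie in the image of the algebra map $\Tor_*^S(k,F_*S)\to H$, which factors through $\Tor_*^S(k,F^e_*S)$.

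(2) Consider the exact sequence of $\pi_0(F_*S)$-modules
\[
\Tor_1^S(k,F_*S)\to\pi_0(k\epsilon\otimes_SF_*S)\to\pi_0(k[\epsilon]\otimes_SF_*S).
\]
The middle term is the local ring $\pi_0S/(\pi_0\fn)^{[p]}$, where $(-)^{[p]}$ is the ideal generated by $p$-th powers. The image of $g_s$ has residue $1$, so it is a unit. The second arrow is therefore zero.
\end{proof}

The next identity is the source of all our dual systems.

\begin{lemma}\label{witt}
Let $\fn$ be an ideal of a discrete $\Fp$-algebra with $\fn\cdot\fn^{[p]}=0$. Let $b$ and $a_j,a'_j$, for $1\le j\le l$, be Witt vectors with all coordinates in $\fn$. If $p^{s+1}>l(p-1)$, then
\[
\Bigl(pb+\sum_{j=1}^la_ja_j'\Bigr)_{s+1}=b_s^p.
\]
\end{lemma}

\begin{proof}
For $z,z'\in\fn$ we have $V^i[z]\cdot V^{i'}[z']=V^{i+i'}[z^{p^{i'}}z'^{p^i}]$, which vanishes unless $i=i'=0$. So $a_ja_j'=[z_j]$, where $z_j$ is the product of the zeroth coordinates, and $z_j^p=0$. The coordinate $q_{s+1}$ of $q=\sum_j[z_j]$ is a homogeneous polynomial of degree $p^{s+1}$ in $z_1,\dots,z_l$. It vanishes because $p^{s+1}>l(p-1)$.

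The vector $pb=(0,b_0^p,b_1^p,\dots)$ has coordinates in $\fn^{[p]}$, and $q$ has coordinates in $\fn$. Every monomial of the universal polynomial $(X+Y)_i-X_i-Y_i$ involves both an $X$ and a $Y$. Hence $pb$ and $q$ add coordinatewise.
\end{proof}

\begin{theorem}\label{jets}
Let $E$ be an animated ring with a map $\psi\colon E\to W(k)$, and put $L=L_{E/\Z}\otimes_EW(k)$. Let $n\ge1$, and suppose that $\pi_{n-1}L$ has an element that is killed by $p$ and is not divisible by $p$. Then $S=\cJ E\otimes_\Z k$, augmented by $\psi$, has a dual system of degree $n$.
\end{theorem}

\begin{proof}
\emph{Step 1: a simplicial model.} Represent $E\otimes_\Z W(k)$ by a simplicial $W(k)$-algebra $E_\bullet$ with polynomial terms. Let $\fa_\bullet$ be the kernel of the augmentation $E_\bullet\to W(k)$. Then $L$ is represented by the termwise free module $\fa_\bullet/\fa_\bullet^2$.

Let $S_m$ be the $k$-algebra representing $B\mapsto\Map_{W(k)}(E_m,W(B))$. It is a polynomial algebra, and $S_\bullet$ represents $S$. Let $\fn_\bullet$ be its augmentation ideal. The universal map $\theta\colon E_\bullet\to W(S_\bullet)$ is a map of simplicial rings. For $a\in\fa_m$, all coordinates $\theta(a)_s$ lie in $\fn_m$.

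The Frobenius of each $S_m$ is flat. So the fiber sequence $\fn\otimes_SF_*S\to F_*S\to k\otimes_SF_*S$ is represented by
\begin{equation}\label{eqses}
0\to\fn_\bullet^{[p]}\to S_\bullet\to S_\bullet/\fn_\bullet^{[p]}\to0,
\end{equation}
where $a\otimes c$ corresponds to $a^pc$. We compute homotopy groups with the normalized complex $N_m=\bigcap_{i>0}\ker\partial_i$ and the differential $\partial_0$. This is an exact functor.

\emph{Step 2: the classes.} Choose $b\in N_{n-1}\fa$ whose image in $N_{n-1}(\fa/\fa^2)$ is a cycle representing the given element. As that element is killed by $p$, there is $v\in N_n\fa$ with
\[
\partial_0v=pb+\sum_{j=1}^la_ja_j',\qquad a_j,a_j'\in\fa_{n-1}.
\]
The element $\theta(v)_{s+1}\in S_n$ is killed by $\partial_i$ for all $i>0$. If $p^{s+1}>l(p-1)$, then Lemma~\ref{witt}, applied in $S_{n-1}/\fn_{n-1}\fn_{n-1}^{[p]}$, gives
\begin{equation}\label{eqkey}
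\partial_0\bigl(\theta(v)_{s+1}\bigr)=\theta(\partial_0v)_{s+1}\equiv\theta(b)_s^p\pmod{\fn_{n-1}\fn_{n-1}^{[p]}}.
\end{equation}
For such $s$, the element $\theta(v)_{s+1}$ is thus a cycle in $S_\bullet/\fn_\bullet^{[p]}$. Let $g_s\in\Tor_n^S(k,F_*S)$ be its class.

\emph{Step 3: the functionals.} Let $K_\bullet$ be the simplicial $k$-vector space corresponding to $k[n-1]$, so that $K_{n-1}=k$. The group $(\pi_{n-1}L)/p$ injects into $\pi_{n-1}(L\otimes_{W(k)}k)$, so the class of $b$ is nonzero there. Hence there is a simplicial $W(k)$-linear map $\lambda\colon\fa_\bullet/\fa_\bullet^2\to K_\bullet$ with $\lambda(b)=1$. Let $\lambda_t$ be $\lambda$ followed by the additive automorphism of $K_\bullet$ induced by $c\mapsto c^{p^t}$ on $k$. Then $\lambda_t(b)=1$, and $\lambda_t(wa)=w_0^{p^t}\lambda_t(a)$ for $w\in W(k)$.

In $W(k\oplus K_m)$, for $z,z'\in K_m$ and $w\in W(k)$, we have
\[
V^t[z]+V^t[z']=V^t[z+z'],\qquad V^t[z]\,V^t[z']=0,\qquad w\,V^t[z]=V^t[w_0^{p^t}z].
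\]
Therefore $w+a\mapsto w+V^t[\lambda_t(a)]$ is a map of simplicial $W(k)$-algebras $E_\bullet\to W(k\oplus K_\bullet)$. It corresponds to a map of augmented algebras $\mu_t\colon S_\bullet\to k\oplus K_\bullet$ with $\mu_t(\theta(b)_s)=\delta_{st}$.

The induced map $\fn_\bullet^{[p]}=\fn_\bullet\otimes_{S_\bullet}F_*S_\bullet\to K_\bullet$ sends $a^pc$ to $\bar c^{\,1/p}\mu_t(a)$, where $\bar c\in k$ is the augmentation of $c$. In particular it kills $\fn_\bullet\fn_\bullet^{[p]}$. By \eqref{eqses} and \eqref{eqkey} we get $\langle\mu_t,g_s\rangle=\pm\delta_{st}$.
\end{proof}

\section{Non-vanishing on Frobenius Fibers}\label{secNon}

To apply Theorem~\ref{jets} we must find $p$-torsion in the cotangent complex of a Rees algebra. Fix an animated ring $R$, a framing $P\to R$ with extended Rees algebra $E$, and a point $x\colon R\to k$. Lift $P\to k$ to a map $P\to W(k)$ and send $u$ to $p$. By \eqref{eqRees}, the point $x$ then defines $\psi\colon E\to W(k)$. This is a lift of $x^{\prism}$ to $\cU(k)$.

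\begin{proposition}\label{torsion}
Put $L=L_{E/\Z}\otimes_EW(k)$ and let $n\ge1$. If $\pi_{n+1}L_{k/R}\ne0$, then $\pi_{n-1}L$ has an element that is killed by $p$ and is not divisible by $p$.
\end{proposition}

\begin{proof}
Put $M=L_{R/P}\otimes_Rk$ and $L'=L_{E/P[u]}\otimes_EW(k)$. Both $L'$ and $M[-1]$ are connective. Let $N$ be a connective $W(k)$-module. By \eqref{eqRees}, lifts of $\psi$ to the $P[u]$-algebra $W(k)\oplus N$ are the same as lifts of $x$ to the $P$-algebra $k\oplus(N\otimes_{W(k)}k)$. Since $N\otimes_{W(k)}k\simeq R\mathrm{Hom}_{W(k)}(k,N)[1]$, this says
\[
\Map_{W(k)}(L',N)=\Map_k(M,N\otimes_{W(k)}k)=\Map_{W(k)}(M[-1],N).
\]
So $L'\simeq M[-1]$ as $W(k)$-modules, naturally in $R$. We get a fiber sequence $\Omega\to L\to M[-1]$, where $\Omega=\Omega^1_{P[u]/\Z}\otimes_{P[u]}W(k)$ is free. As $\Omega$ is torsion free and $p$ kills $\pi_*M$, we find
\[
\pi_iL\cong\pi_{i+1}M\quad(i\ge1),\qquad 0\to\Omega\to\pi_0L\to\pi_1M\to0.
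\]
Thus every torsion element of $\pi_*L$ is killed by $p$, and a nonzero one cannot be divisible by $p$. It remains to find a nonzero torsion element in $\pi_{n-1}L$.

Since $L_{k/\Z}=k[1]$, the complex $L_{k/P}$ is concentrated in degree $1$. The fiber sequence $M\to L_{k/P}\to L_{k/R}$ gives $\pi_{n+1}L_{k/R}\cong\pi_nM\cong\pi_{n-1}L$ for $n\ge2$. This settles the case $n\ge2$.

Let $n=1$. The hypothesis now says that $\pi_1M\to\pi_1L_{k/P}$ is not injective. Let $\fq=\ker(P\to k)$, let $\kappa$ be its residue field, and let $G$ be $\pi_0$ of the fiber of $P\to R$. The map in question factors as
\[
\pi_1M=\pi_0(G\otimes_Pk)\to(\fq P_\fq/\fq^2P_\fq)\otimes_\kappa k\to\pi_1L_{k/P}.
\]
The second arrow is injective because $\pi_2L_{k/\kappa}=0$, and the first is defined over $\kappa$. Clearing denominators, we find $\gamma\in G$ that is nonzero in $\pi_1M$ and whose image $f\in P$ lies in $\fq^2$.

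The element $\gamma$ defines a map $R_1=P/^Lf\to R$. Write $E_1,L_1,L_1',M_1$ for the objects attached to $R_1$. By the choice of $\gamma$, the map $\pi_1M_1=k\to\pi_1M$ is injective. Hence $\pi_0L'_1\to\pi_0L'$ is injective. We have $E_1=P[u,Y]/(f-uY)$. Since $f\in\fq^2$, we have $\psi(f)\in p^2W(k)$, so $\psi(Y)\in pW(k)$; also $\psi(\partial f/\partial T_\lambda)\in pW(k)$ for all $\lambda$. Therefore the differential of $f-uY$ equals $p\omega$ for some
\[
\omega\in\Omega^1_{P[u,Y]/\Z}\otimes_{P[u,Y]}W(k)
\]
whose $dY$-coefficient is $-1$. The class of $\omega$ in $\pi_0L_1$ is killed by $p$, and it generates $\pi_0L_1'=k\,dY$. Its image in $\pi_0L$ is the required element.
\end{proof}

\begin{theorem}\label{nonvanishing}
Suppose that $\pi_{n+1}L_{k/R}\neq0$ for some $n\ge1$.
\begin{enumerate}
\item $\pi_{jn}\cO_{\Phi_x^e}\neq0$ for all $j,e\ge1$.
\item If $n=1$, some element of $R^{\prism}(k[\epsilon])$ does not lift along $F_R$ over any faithfully flat extension of $k[\epsilon]$.
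\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{torsion} and Theorem~\ref{jets}, the ring $S=\cJ E\otimes_\Z k$ has a dual system of degree $n$. Since $k$ is perfect and $\varphi$ lifts the Frobenius,
\begin{equation}\label{eqbc}
B\otimes_{\cJ E}\varphi^e_*\cJ E\simeq B\otimes_SF^e_*S
\end{equation}
for every $S$-algebra $B$. Now (1) follows from Lemma~\ref{chartlemma}(3) and Proposition~\ref{dualsystem}(1).

For (2), regard $\mu_s$ as an element of $\cU(k[\epsilon])$. Suppose that its image in $R^{\prism}$ lifts along $F_R$ over a faithfully flat extension. By Lemma~\ref{chartlemma}(1), $\mu_s$ itself lifts along $F_{\cU}$ over a further faithfully flat extension $B'$. Then $k[\epsilon]\to B'$ factors through $k[\epsilon]\otimes_SF_*S$. By Proposition~\ref{dualsystem}(2) it kills $\epsilon$, which contradicts faithful flatness.
\end{proof}

\section{Absolute Prismatic Kunz's Theorem}\label{secKunz}

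We now turn to Noetherian rings.

\subsection{The proof of the main theorem}

Two theorems of Popescu reduce the flatness statements to rings of finite type.

\begin{theorem}[Popescu]\label{popescu}\leavevmode
\begin{enumerate}
\item Every regular local ring is a filtered colimit of regular local rings essentially of finite type over $\Z$ \cite{Pop19}.
\item If $A\to R$ is a regular map of Noetherian rings, then $R$ is a filtered colimit of smooth $A$-algebras \cite{Pop86}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Regularity implies flatness]\label{regflat}
Let $R$ be a Noetherian ring that is regular at every prime containing $p$. Then $F_R$ is faithfully flat.
\end{theorem}

\begin{proof}
By Lemma~\ref{permanence} and Theorem~\ref{popescu}(1), we may assume that $R$ is regular local and essentially of finite type over $\Z$. Such a ring is a localization of a regular ring $\Z[T_1,\dots,T_m]/(h_1,\dots,h_c)$ with $h_1,\dots,h_c$ Koszul-regular. By Lemma~\ref{permanence}(1) we may replace $R$ by this ring. Then $E=P'/^L(H_1,\dots,H_c)$, where $P'=\Z[T,u,Y]$ and $H_j=h_j-uY_j$. So $\Spec(\cJ E\otimes\Fp)$ is the derived scheme $Z$ of Proposition~\ref{smoothjets}, with $B=\Fp$.

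We claim that every $\psi\in\cU(k)$, with $k$ perfect, lies in $Z^\circ$. View $\psi$ as a map $P'\to W(k)$, and let $(O,\fq)$ be the localization of $P'$ at $\psi^{-1}(pW(k))$. Then $u\in\fq$. The ring $O/(u,H_1,\dots,H_c)$ is a localization of $R[Y]$, so it is regular, of codimension $c+1$ in $O$. Hence $H_1,\dots,H_c$ are linearly independent in $\fq/\fq^2$. The map $\psi$ kills the $H_j$ and sends $\fq^2$ into $p^2W(k)$, so
\[
p\notin(H_1,\dots,H_c)+\fq^2.
\]
Thus the $H_j$ stay independent in $\fq/(p,\fq^2)$. As $\Fp$ is perfect, this space injects into $\Omega^1_{P'/\Z}\otimes_{P'}O/\fq$. The Jacobian matrix therefore has rank $c$, as claimed.

It follows that $F_{\cU}$ modulo $p$ is a base change of the Frobenius of $Z^\circ$, which is flat. Lemma~\ref{chartlemma}(2) concludes the proof.
\end{proof}

\begin{corollary}[Absolute prismatic Kunz's theorem]\label{absolute}
Theorem~\ref{mainB} holds.
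\end{corollary}

\begin{proof}
Theorem~\ref{regflat} gives $(1)\Rightarrow(2)$, and Lemma~\ref{chartlemma}(2) gives $(2)\Leftrightarrow(6)$. The implications $(2)\Rightarrow(3)\Rightarrow(4)$ and $(2)\Rightarrow(5)$ follow from Definition~\ref{charts}. If $R$ is not regular, it is singular at some maximal ideal $\fm$, and $\fm$ contains $p$. By Lemma~\ref{AQ}(1) we have $\pi_2L_{k/R}\neq0$ for $k=(R/\fm)_{\mathrm{perf}}$. So (4) and (5) both fail, by Theorem~\ref{nonvanishing}.

Now let $R$ be a Noetherian animated ring. Again $(6)\Leftrightarrow(2)\Rightarrow(3)$. If (3) holds, Theorem~\ref{nonvanishing}(1) forces $\pi_iL_{k/R}=0$ for all $i\ge2$ and all points. By Lemma~\ref{AQ}(2), $R$ is discrete and regular.
\end{proof}

\subsection{Applications}\label{secApp}

In the relative case we apply Theorem~\ref{nonvanishing} to the derived fibers of $A\to R$ over perfect fields. These need not be discrete or Noetherian.

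\begin{proof}[Proof of Theorem~\ref{mainC}]
$(1)\Rightarrow(2)$. Let $B$ be a discrete local $\Fp$-algebra and $(I,\eta)\in A^{\prism}(B)$. The element $p$ is nilpotent in $\pi_0(W(B)/^LI)$ by \cite[\S 3]{BL}, so $\eta$ factors through some $A/^Lp^l$. Since $A$ has bounded $p$-power torsion, the map $A/^Lp^m\to A/^Lp^l$ is zero on $\pi_1$ for large $m$. Both rings are $1$-truncated, so this map factors through $A/p^mA$. Thus $(I,\eta)$ comes from $(A/p^mA)^{\prism}$. As $R$ is flat over $A$, the base change of $F_{R/A}$ to $(A/p^mA)^{\prism}$ is the relative Frobenius of the regular map $A/p^mA\to R/p^mR$. So we may assume that $A\to R$ is regular.

By Theorem~\ref{popescu}(2) and Lemma~\ref{permanence}, we may assume further that $R=A[T_1,\dots,T_n]/(h_1,\dots,h_c)$ is standard smooth. Then the $h_j$ are Koszul-regular, and a $c\times c$ minor of $(\partial h_j/\partial T_i)$ is a unit in $R$. Take $(I,\eta)\in A^{\prism}(B)$ as above. Choose a generator of $I$, with image $d\in W(B)$, and lift $\eta(h_j)$ to $\tilde h_j\in W(B)[T]$. The base change $\cV_B$ of the chart of Construction~\ref{relchart} is the derived zero locus of the polynomials $\tilde h_j-dY_j$ in $W_B^{n+c}$. Since $d_0$ is nilpotent, the chosen minor is invertible on $\cV_B$. By Proposition~\ref{smoothjets}, the relative Frobenius of $\cV_B$ over $B$ is flat. This map is the base change of $\cV\to\cV^{(1)}$ to $B$. Hence $F_{R/A}$ is flat.

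$(2)\Rightarrow(3)\Rightarrow(4)$ is clear.

$(4)\Rightarrow(1)$. Let $x\colon R\to k$ be a point, put $R'=R\otimes_Ak$, and let $x'\colon R'\to k$ be the induced point. The base change of $F^e_{R/A}$ along $k^{\prism}\to A^{\prism}$ is $F^e_{R'/k}$. Since $F_k$ is an automorphism, the latter is identified with $F^e_{R'}$. So the fiber of $F^e_{R/A}$ over $F^e_{R/A}(x^{\prism})$ is $\Phi^e_{x'}$, up to twisting by an automorphism of $k$. By (4) and Theorem~\ref{nonvanishing},
\[
\pi_1(L_{R/A}\otimes_Rk)=\pi_2L_{k/R'}=0.
\]
Thus $H_1(A,R,\kappa(\fp))=0$ for every prime $\fp$ of $R$ containing $p$. For a local map of Noetherian local rings, the vanishing of the first Andr\'e--Quillen homology with coefficients in the residue field is equivalent to formal smoothness in the adic topology. This in turn is equivalent to flatness with geometrically regular closed fiber; see \cite[Chapter 2]{MR}. Apply this to $A_{\fp\cap A}\to R_\fp$. Since all maximal ideals of $R$ contain $p$, we get (1).
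\end{proof}

For the prisms of \cite{IN} a dual system can be written down directly. We use the following description of a prismatic complex with one relation. Let $(A',(d))$ be a bounded prism and $f\in A'$. Then $\prism_{((A'/d)/^Lf)/A'}$ is the derived $(p,d)$-completion of the animated $\delta$-$A'$-algebra with one generator $Y$ and the relation $dY=f$. This is \cite[Proposition 3.13 and Example 7.9]{BS} when $f$ is a free $\delta$-variable, and it follows in general by base change. If $A'$ is Noetherian and $f$ is a non-zero-divisor on $A'/d$, the Hodge--Tate comparison shows that this complex is a discrete prism; see \cite[Lemma 7.7]{BS}.

\begin{proof}[Proof of Theorem~\ref{mainD}]
The ring $A/d$ is regular, with regular system of parameters $T_1,\dots,T_m$. So if $m$ is the embedding dimension of $R$, then $R$ is regular exactly when $J=(d)$.

If $J=(d)$, then $D=A$. The map $\varphi$ is a local endomorphism of a regular local ring with zero-dimensional closed fiber, so it is faithfully flat. Thus (1) implies (2) and (5). Clearly (2) implies (3) and (4). Assume now that $J\neq(d)$, so that $m\ge1$. We show that (3), (4) and (5) all fail.

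\emph{Step 1: a test prism.} Let $k$ be the perfect closure of the rational function field $\kappa(c_1,\dots,c_m)$. Put $A'=W(k)[[z]]$ with $\delta(z)=0$. Extend the canonical $\delta$-map $C(\kappa)\to W(k)$ to a $\delta$-map $A\to A'$ by $T_i\mapsto[c_i]z$. Then $A'/d$ is a discrete valuation ring with uniformizer $z$. The map $A/d\to A'/d$ is injective, because on associated graded rings it is the injection $\kappa[T]\to k[z]$, $T_i\mapsto c_iz$.

Choose $f\in J$ generating the nonzero ideal $J(A'/d)$. Since $\fm_A=(d,T_1,\dots,T_m)$, we may subtract a multiple of $d$ and assume $f\in(T_1,\dots,T_m)$. Let $D'=\prism_{(A'/(d,f))/A'}$. It is a discrete prism with $JD'\subset dD'$. For each of the five choices of $D$ there is therefore a $\delta$-$A$-algebra map $D\to D'$. Choose $y\in\pi_0D$ with $dy=f$. As $D'$ has no $d$-torsion, $y$ maps to $Y$.

\emph{Step 2: the functionals.} Let $(y_0,y_1,\dots)$ be the image of $y$ under the map $\pi_0D\to W(\pi_0D)$ given by the $\delta$-structure. Consider the $\delta$-map $A'\to W(k)\to W(k[\epsilon])$ with $z\mapsto0$. It sends $d$ to $p$ and $f$ to $0$. Since $pV^t[\epsilon]=0$, it extends by $Y\mapsto V^t[\epsilon]$ to the $\delta$-algebra with relation $dY=f$. The zeroth coordinate of this extension kills $p$ and $d$, so it extends to the completion $D'$. Restricting to $D$ gives ring maps
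\[
\nu_t\colon D\to k[\epsilon],\qquad\nu_t(\fm_A)=0,\qquad\nu_t(y_s)=\delta_{st}\epsilon.
\]
In particular the ideals $(y_0,\dots,y_s)$ increase strictly, so (5) fails. The $\nu_t$ all agree modulo $\epsilon$. They make $S=D\otimes_\Z k$ an augmented $k$-algebra and induce maps of augmented algebras $\mu_t\colon S\to k[\epsilon]$.

\emph{Step 3: the classes.} We have $py=(p-d)y+f\in(T_1,\dots,T_m)\pi_0D$, and $T_i$ maps to $[T_i]$ in $W(\pi_0D)$. So in $W(\pi_0S)$ there is an identity
\[
(0,y_0^p,y_1^p,\dots)=\sum_{i=1}^m[T_i]w_i .
\]
The $s$-th coordinate of $[T_i]w_i$ is divisible by $T_i^{p^s}$, and Witt vector addition is homogeneous when the $s$-th coordinates have weight $p^s$. Hence $y_s^p\in(T_1,\dots,T_m)^{p^{s+1}}\pi_0S$. If $p^{s+1}\ge m(p-1)+2$, we can therefore write $y_s^p=\sum_iT_i^pa_{i}$ with $a_{i}\in(T_1,\dots,T_m)\pi_0S$. The element
\[
y_s\otimes1-\sum_iT_i\otimes a_{i}\in\pi_0(\fn\otimes_SF_*S)
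\]
maps to zero in $\pi_0(F_*S)$. So it is the boundary of some $g_s\in\Tor_1^S(k,F_*S)$, and $\langle\mu_t,g_s\rangle=\delta_{st}$.

Thus $S$ has a dual system of degree $1$. The equivalence \eqref{eqbc} holds with $D$ in place of $\cJ E$. By Proposition~\ref{dualsystem}(1), $\Tor_i^D(k,\varphi^e_*D)$ is infinite dimensional for all $i,e\ge1$, so (3) fails. By Proposition~\ref{dualsystem}(2), the base change of $\pi_0(\varphi)$ to $k[\epsilon]$ is not injective, so (4) fails.
\end{proof}

\begin{warning}\label{warn}
In \cite{IN}, Theorem~\ref{thmIN} is stated for an arbitrary generating sequence $\underline f$. When $R$ is regular, the sequence has to be taken empty. For example, let $A=\Z_p$, $d=p$, $R=\Fp$ and $\underline f=(0)$. Then $\prism_{R^{an}(\underline f)/A}$ is the completed $\delta$-algebra on $Y$ with relation $pY=0$. Steps 2 and 3 apply with $y=Y$ and $y_s^p=0$, so its Frobenius is not flat. The implication from flatness to regularity in \cite{IN} is not affected.
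\end{warning}

\appendix
\section{Two Lemmas on Animated Rings}\label{app}

Both lemmas are standard, and we include the short proofs. An animated ring $R$ is \emph{Noetherian} if $\pi_0R$ is Noetherian and each $\pi_iR$ is a finite $\pi_0R$-module.

\begin{lemma}\label{generation}
Let $P$ be an animated ring. Every animated $P$-algebra $R$ with $\pi_0P\to\pi_0R$ surjective lies in the subcategory generated under colimits by the algebras $P/^Lf$, $f\in\pi_0P$.
\end{lemma}

\begin{proof}
A tensor product of algebras $P/^Lf$ maps to $R$ by an isomorphism on $\pi_0$. The subcategory contains $P/^L0=\Sym_P(P[1])$ and its iterated suspensions $\Sym_P(P[m])$, $m\ge1$. For $m=1,2,\dots$ in turn, tensor with copies of $\Sym_P(P[m])$ to make the map to $R$ surjective on $\pi_m$, and then push out along copies of $\Sym_P(P[m])\to P$ to make it injective on $\pi_m$. The colimit is $R$.
\end{proof}

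\begin{lemma}\label{AQ}
Let $R$ be a Noetherian animated ring and $R\to k$ a map to a field, with kernel $\fp$ on $\pi_0$.
\begin{enumerate}
\item If $R$ is discrete and $\pi_2L_{k/R}=0$, then $R_\fp$ is regular.
\item If $\pi_iL_{k/R}=0$ for all $i\ge2$, then $R_\fp$ is discrete and regular.
\end{enumerate}
\end{lemma}

\begin{proof}
The cotangent complex of a field extension lies in degrees $0$ and $1$. So we may assume that $R$ is local with residue field $k$. Let $a_1,\dots,a_m$ minimally generate the maximal ideal, and put $K=R/^L(a_1,\dots,a_m)$. The map $L_{K/R}\otimes_Kk=k^m[1]\to L_{k/R}$ is an isomorphism on $\pi_1$. Hence $\pi_iL_{k/K}\cong\pi_iL_{k/R}$ for $i\ge2$. If $n\ge1$ is least with $\pi_nK\neq0$, then $\pi_{n+1}L_{k/K}\cong\pi_nK$.

In case (1) it follows that $\pi_1K=0$, so the $a_i$ form a regular sequence. In case (2) it follows that $K=k$. If $a$ is in the maximal ideal and $R/^La$ is discrete, then $a$ acts surjectively on $\pi_iR$ for $i>0$, so $R$ is discrete by Nakayama's lemma. By induction on $m$ the ring $R$ is discrete, and (1) applies.
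\end{proof}

\end{document}
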